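\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\def\RR{\mathbb R}
\def\RRP{\mathbb R\mathrm P}
\def\cA{\mathscr A}
\def\cN{\mathscr N}
\def\sW{\mathsf W}
\def\sN{\mathsf N}
\def\sE{\mathsf E}
\def\sS{\mathsf S}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Polyhedra Weakly Inscribed to a Hyperboloid or a Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two cases of Steiner's problem on polyhedra inscribed to a quadric have remained open: the one-sheeted hyperboloid and the cone, when the surface may cut through the polyhedron. We settle both under the convention that no edge lies on the quadric. The convention is irrelevant for graphs without a closed belt of quadrilaterals. The cone gives the same graphs as the sphere. The hyperboloid gives strictly more, described by a cycle cover and a linear program.

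The proof for the hyperboloid determines the shape of its intersection with the polyhedron, and then prescribes dihedral angles in the presence of both space-like and time-like faces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Problem 77 in Steiner's book of 1832 \cite{Ste32} asks which convex polyhedra have a combinatorially equivalent copy with all vertices on a sphere, or on another surface of degree two. Projectively there are three irreducible surfaces to consider: the sphere, the one-sheeted hyperboloid (the \emph{hyperboloid} for short), and the cone, which is a cylinder in another affine chart. The first two notions below are taken from \cite{CS22}.

\begin{definition}
Let $P\subset\RRP^3$ be a convex polyhedron with all vertices on a quadric $Q$. The inscription is \emph{strong} if $Q$ misses the interior of $P$, and \emph{weak} if it does not. It is \emph{clean} if no edge of $P$ is contained in $Q$.
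\end{definition}

A graph is \emph{inscribable} in one of these senses if it is the $1$-skeleton of such a polyhedron. Inscriptions to the sphere are always clean.

Steinitz \cite{Ste28} found graphs that are not strongly inscribable to the sphere, and Hodgson, Rivin and Smith \cite{HRS92} characterized those that are by a linear program. Danciger, Maloni and Schlenker \cite{DMS20} proved that a graph is cleanly and strongly inscribable to the hyperboloid, or to the cone, exactly when it is Hamiltonian and strongly inscribable to the sphere. H.~Chen and Padrol \cite{CP17} observed that weak inscription produces new graphs. H.~Chen and Schlenker \cite{CS22} characterized weak inscription to the sphere, and identified the other two quadrics as the missing part of Steiner's problem. To our knowledge these two cases have not been treated since. The nearest works concern polyhedra with vertices off the hyperboloid and space-like faces \cite{QCS19}, and convex hulls of points in space-like position \cite{DMS16}.

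\medskip

Our first result adds the cone to the main theorem of \cite{CS22}, which is the equivalence of (ii) and (iii) below. As there, a vertex counts as a $1$-cycle and an edge as a $2$-cycle.

\begin{theorem}[Combinatorial characterization for the cone]\label{thm:cone}
For a $3$-connected planar graph $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ is cleanly and weakly inscribable to the cone.
\item[(ii)] $\Gamma$ is weakly inscribable to the sphere.
\item[(iii)] The vertices of $\Gamma$ are covered by two disjoint cycles, and either one cycle is a single vertex adjacent to all others, or some closed walk through all edges alternates between edges that join the two cycles and edges that do not.
\end{enumerate}
\end{theorem}

For the hyperboloid any number of cycles can occur. We need some vocabulary. The \emph{cap} on a sequence of vertices is the polygon with these vertices in this order, and its diagonals are \emph{chords}. The \emph{ladder} between two disjoint paths $u_0\dots u_p$ and $u'_0\dots u'_q$ is the polygon $u_0\dots u_pu'_q\dots u'_0$. The segments $u_iu'_j$ are its \emph{rungs}. Among them $u_0u_0'$ and $u_pu_q'$ are the \emph{end rungs}, and the others are \emph{middle rungs}.

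A \emph{thick bead} is a cycle of length at least two, cut by four \emph{corners} $\sW,\sN,\sE,\sS$ into four paths called \emph{chains}:
\[
B^+ \text{ from } \sW \text{ to } \sN,\qquad A^+ \text{ from } \sN \text{ to } \sE,\qquad
B^- \text{ from } \sS \text{ to } \sE,\qquad A^- \text{ from } \sW \text{ to } \sS .
\]
We require $\sW\ne\sS$ and $\sN\neq\sE$, but $B^+$ and $B^-$ may be single vertices. A \emph{thin bead} is one vertex, which serves as all four corners and all four chains.

\begin{definition}\label{def:necklace}
A \emph{necklace} is a cyclic sequence of $d\ge2$ disjoint beads $D_1,\dots,D_d$. It divides the sphere into the following \emph{regions} (Figure~\ref{fig}):
\begin{itemize}
\item the \emph{top cap} on $B_1^+\dots B_d^+$ and the \emph{bottom cap} on $B_1^-\dots B_d^-$;
\item for each thick bead, the \emph{inner ladder} between $B_r^+$ and $B_r^-$, and the caps on $A_r^+$ and on $A_r^-$;
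\item for each $r$, the \emph{outer ladder} between $A_r^+$ and $A_{r+1}^-$.
\end{itemize}
A region with only two vertices is collapsed to an edge. A graph \emph{carries} the necklace if it arises from this division by adding non-crossing chords and middle rungs. An edge is \emph{free} if it is an end rung of a ladder.
\end{definition}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=1]
\draw[thick] (0,2)--(2.6,2)--(3.5,1)--(2.6,0)--(0,0)--(-.9,1)--cycle;
\draw[dashed] (0,2)--(0,0) (2.6,2)--(2.6,0) (2.6,2)--(6,1)--(2.6,0)
 (8,2)--(6,1)--(8,0) (8,2)--(8,0) (8,2)--(9.2,2) (8,0)--(9.2,0)
 (0,2)--(-2,2) (0,0)--(-2,0);
\foreach \p in {(0,2),(1.3,2),(2.6,2),(3.5,1),(2.6,0),(0,0),(-.9,1),(6,1),(8,2),(8,0)}
 \fill \p circle (1.8pt);
\node[above] at (0,2) {$\sW$}; \node[above] at (2.6,2) {$\sN$};
\node[below] at (0,0) {$\sS$}; \node[below] at (2.6,0) {$\sE$};
\node[above] at (1.3,2) {$B^+$}; \node[below] at (1.3,0) {$B^-$};
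\node at (-.95,1.5) {$A^-$}; \node at (3.55,1.4) {$A^+$};
\node at (1.3,1) {\small inner ladder};
\node at (4.6,1) {\small outer}; \node at (7.3,1) {\small outer};
\node at (5.6,2.1) {\small top cap}; \node at (5.6,-.1) {\small bottom cap};
\end{tikzpicture}
\caption{Part of a necklace: a thick bead, a thin bead, and a bead with two vertices. Free edges are dashed.}\label{fig}
\end{figure}

For a weight $\theta$ on the edges and a set $U$ of vertices, $\theta(\delta U)$ denotes the total weight of the edges leaving $U$.

\begin{theorem}[Linear programming characterization for the hyperboloid]\label{thm:hyp}
A $3$-connected planar graph $\Gamma=(V,E)$ is cleanly and weakly inscribable to the hyperboloid if and only if it carries a necklace with at least one thick bead, and there is a weight $\theta\colon E\to\RR$ such that
\begin{enumerate}
\item[\bf(W1)] among the edges that are not free, $\theta>0$ on chain edges and chords, and $\theta<0$ on rungs;
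\item[\bf(W2)] $\theta(\delta i)=0$ for every vertex $i$;
\item[\bf(W3)] $\theta(\delta U)>0$ for every union $U$ of consecutive beads with $2\le|U|\le|V|-2$.
\end{enumerate}
Every graph that is weakly inscribable to the sphere satisfies this condition. Some graph with $12$ vertices satisfies it but is inscribable neither to the sphere nor to the cone, weakly or strongly.
\end{theorem}

This reverses the situation for strong inscription, where the sphere is the most permissive quadric. Together with the earlier work, it answers Steiner's question for clean inscriptions.

\begin{corollary}\label{cor:steiner}
A $3$-connected planar graph is cleanly inscribable to some quadric if and only if it satisfies the condition of Theorem~\ref{thm:hyp} or that of Hodgson, Rivin and Smith. The latter asks for weights in $(0,\pi)$ with sum $2\pi$ at each vertex and sum greater than $2\pi$ across every other minimal cut.
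\end{corollary}

Cleanness is part of the definition in \cite{DMS20}, and it rarely matters. A \emph{belt} is a cyclic sequence of distinct quadrilateral faces, each meeting its two neighbors in opposite sides.

\begin{proposition}\label{prop:belt}
If $\Gamma$ has no belt, for instance if it is a triangulation, then the word ``cleanly'' can be deleted from Theorems~\ref{thm:cone} and~\ref{thm:hyp} and from Corollary~\ref{cor:steiner}.
\end{proposition}

\begin{remark}
We do not classify the graphs with a belt that are inscribable only with edges on the quadric. Such graphs exist; see Example~\ref{ex:cube}.
\end{remark}

The weights in Theorem~\ref{thm:hyp} are dihedral angles, and we realize them by a continuity method, as in \cite{DMS20,CS22}. From \cite{DMS20} we take the expression of angles by cross-ratios, the idea of deducing their rigidity from Alexandrov's theorem, and the connectedness of one space of weights. The new ingredients are the necklace structure and a compactness argument that allows faces of both causal types.

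\medskip

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:overview} states the realization theorem behind Theorem~\ref{thm:hyp}. Necessity is proved in Section~\ref{sec:nec}, and sufficiency in Sections~\ref{sec:proper}--\ref{sec:top}. Section~\ref{sec:cone} treats the cone, and Section~\ref{sec:comb} compares the three quadrics.

\section{Definitions}\label{sec:def}

\subsection{Inscribed polyhedra}

Let $Q=\{\langle v,v\rangle=0\}$ be the hyperboloid or the cone. A polyhedron $P$ with $n$ vertices is the projectivization of a pointed polyhedral cone $K\subset\RR^4$ with non-empty interior. A vertex $i$ is represented by a generator $v_i$ of $K$. A pair of vertices is \emph{red}, \emph{blue} or \emph{null} according as $\langle v_i,v_j\rangle$ is positive, negative or zero. The null edges are the edges on $Q$. The inscription is weak exactly when the form takes both signs on $K$, that is, when there are both red and blue pairs.

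A face is \emph{singular} if the form is degenerate on its span. Its plane then meets $Q$ in two lines, each containing at most two vertices. So a singular face is a triangle with a null side, or a quadrilateral whose null pairs are two opposite sides or the two diagonals. Other faces contain no null pair, and the null vectors of their span form two opposite nappes. We use the following fact repeatedly:
\begin{equation}\label{eq:alt}
\parbox{.85\textwidth}{four vectors on one nappe, taken in cyclic order, satisfy a single linear relation, and its signs alternate.}
\end{equation}

\begin{lemma}\label{lem:face}
A non-singular face has one of two forms. Either all its vertices are on one nappe, and it meets $Q$ only at its vertices. Or it has one or two vertices on each nappe. In that case two vertices on the same nappe span an edge, called a \emph{base}, and the face meets $Q$ in its vertices and in one arc for each base, joining the ends of that base.
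\end{lemma}

\begin{proof}
By \eqref{eq:alt}, among three vectors on one nappe and one on the other, some vector is a positive combination of the rest. For two vectors on each nappe, if the pairs interlace on the conic then they generate a cone containing a line. If they do not, they generate a quadrilateral with the two pairs as opposite sides. The intersection with $Q$ follows from \eqref{eq:alt}, applied to three vertices and a further null vector.
\end{proof}

\subsection{Slopes and angles}

For the hyperboloid we identify $\RR^4$ with $\RR^2\otimes\RR^2$ and put $\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=[\xi,\xi'][\eta,\eta']$, where $[\,,]$ is the determinant. Write $v_i=\xi_i\otimes\eta_i$ and
\[
a_{ij}=[\xi_i,\xi_j],\qquad b_{ij}=[\eta_i,\eta_j],\qquad m_{ij}=m_{ji}=b_{ij}/a_{ij}.
\]
The \emph{slope} $m_{ij}$ is positive on red pairs and negative on blue pairs. The expression $a_{ik}a_{jl}b_{il}b_{jk}-a_{il}a_{jk}b_{ik}b_{jl}$ is multilinear in $v_i,v_j,v_k,v_l$, and alternating by the Pl\"ucker relation. We take it as the determinant, so that
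\begin{equation}\label{eq:det}
\det(v_i,v_j,v_k,v_l)=b_{ik}a_{jk}\cdot b_{jl}a_{il}\cdot\Bigl(\frac{m_{il}m_{jk}}{m_{ik}m_{jl}}-1\Bigr).
\end{equation}

Suppose that $P$ has no singular face, and let $T$ be a triangulation of its faces by diagonals. Orient each triangle $ijk$ so that $\det(v_i,v_j,v_k,\cdot)\geq0$ on $K$. For an edge $e=ij$ between the triangles $f=ijk$ and $f'=jil$, set
\[
z_e=\frac{m_{il}m_{jk}}{m_{ik}m_{jl}},\qquad \theta_e=-\log|z_e|=\log\Bigl|\frac{m_{ik}}{m_{jk}}\Bigr|+\log\Bigl|\frac{m_{jl}}{m_{il}}\Bigr| .
\]
We call $\theta_e$ the \emph{angle} at $e$. It does not depend on the choice of the $\xi_i,\eta_i$, and it vanishes on diagonals. For strongly inscribed polyhedra it is a constant multiple of the dihedral angle of \cite{DMS20}.

For each face or triangle $f$ there is a unique matrix $M_f$ of determinant $\pm1$ such that the linear form $\xi\otimes\eta\mapsto[M_f\xi,\eta]$ vanishes on $f$ and is non-positive on $K$. Call $f$ \emph{space-like} if $\det M_f=1$, and \emph{time-like} otherwise. For $i\in f$ we have $M_f\xi_i=\kappa_{f,i}\eta_i$. The vertex $i$ is \emph{upper} in $f$ if $\kappa_{f,i}>0$, and \emph{lower} otherwise; this records its nappe. Then
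\begin{equation}\label{eq:kappa}
m_{ij}=\frac{\det M_f}{\kappa_{f,i}\kappa_{f,j}},\qquad
\mu_{f,j}:=\frac{m_{ij}m_{jk}}{m_{ik}}=\frac{\det M_f}{\kappa_{f,j}^2},\qquad
z_e=\frac{\mu_{f,j}}{\mu_{f',j}}=\frac{\mu_{f',i}}{\mu_{f,i}} .
\end{equation}
Thus $z_e>0$ exactly when $f$ and $f'$ have the same type, and $z_e=1$ exactly when $M_f=\pm M_{f'}$.

The last formula telescopes around a vertex, which gives (W2). Hence $\theta(\delta U)$ is $-2$ times the total angle of the edges inside $U$. The three terms $\log|m_{ik}/m_{jk}|$ of a triangle add up to zero, so
\begin{equation}\label{eq:cut}
\theta(\delta U)=-2\sum\log|m_{ik}/m_{jk}|,
\end{equation}
where the sum is over the oriented triangles $ijk$ with $i,j\in U$ and $k\notin U$.

\section{Overview}\label{sec:overview}

Until the end of Section~\ref{sec:top}, $Q$ is the hyperboloid unless the cone is mentioned.

\subsection{Admissible weights}

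Fix a necklace $\cN$. Consider weights $\theta$ defined on the sides of its regions and on all their chords and middle rungs. Segments in different regions count as different, even if they have the same ends. Let $\Gamma_\theta$ consist of the sides, together with the chords and middle rungs of non-zero weight. We call $\theta$ \emph{admissible} if these do not cross and (W1)--(W3) hold on $\Gamma_\theta$. Let $\cA(\cN)$ be the space of admissible weights. We do not assume that $\Gamma_\theta$ is simple or $3$-connected.

By (W1) and (W2), every interior vertex of a chain lies on a rung of $\Gamma_\theta$. So a face of $\Gamma_\theta$ in a ladder has at most two vertices on each chain.

\subsection{Realizations}

Order the vertices of a cap by its defining sequence, and those of a ladder by listing the first chain and then the second.

\begin{definition}
A polyhedron without singular faces \emph{realizes} $\theta$ if its faces are those of $\Gamma_\theta$, its angles are $\theta$, and the following hold.
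\begin{enumerate}
\item[\bf(R1)] Faces in the top cap, the bottom cap and the inner ladders are space-like, and all others are time-like. In each region, the vertices of chains with superscript $+$ are upper, and those of chains with superscript $-$ are lower.
\item[\bf(R2)] For a suitable choice of the $\xi_i,\eta_i$, we have $a_{ij}>0$ whenever $i$ and $j$ lie on a common face and $i$ precedes $j$ in its region. In the outer ladder from $D_d$ to $D_1$, the vertices of $D_1$ are represented by $(-\xi_i,-\eta_i)$.
\end{enumerate}
\end{definition}

By \eqref{eq:kappa}, (R1) determines the colors. Chords and chain edges are red in space-like regions and blue in time-like regions, and rungs have the opposite color.

If $a_{ij}>0$ for all edges $i<j$ of a triangulated cap, then the middle $\xi$ of each triangle is a positive combination of the other two. By induction, starting from the side that joins the first vertex to the last, $a_{ij}>0$ for all pairs $i<j$. The same argument applies to $b_{ij}$. So the vertices of a cap are in cyclic order in both factors $\RRP^1$.

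\begin{theorem}\label{thm:angle}
If $\cN$ has a thick bead and at least five vertices, then every $\theta\in\cA(\cN)$ is realized.
\end{theorem}

\subsection{Outline of proofs}

Section~\ref{sec:nec} finds a necklace in every polyhedron without singular faces, and Proposition~\ref{prop:perturb} removes the singular faces of a clean inscription. This gives necessity in Theorem~\ref{thm:hyp}. For Theorem~\ref{thm:angle} we show that the set of realized weights is closed (Section~\ref{sec:proper}), open (Section~\ref{sec:rigid}) and non-empty, and that $\cA(\cN)$ is connected (Section~\ref{sec:top}).

\section{Necessity}\label{sec:nec}

In this section $P$ has no singular face. We temporarily allow two degenerate necklaces. For $d=1$ there is one bead with four distinct corners, and the regions are as in Definition~\ref{def:necklace}. For $d=0$ there are two disjoint cycles $B^+,B^-$ of length at least two, a cap on each, and an annular inner ladder between them. In that case (R2) is read in the universal cover of the annulus, and an edge that forms a $2$-cycle is declared free.

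\subsection{Combinatorial conditions}

\begin{proposition}\label{prop:structure}
After reflecting the second factor $\RR^2$ if necessary, the graph of $P$ carries a necklace with $d\ge0$ for which {\rm(R1)} and {\rm(R2)} hold. If $d\geq2$, then vertices of different beads form red pairs, and the lines $\RR\xi_i$ of different beads lie in disjoint arcs of $\RRP^1$, in the cyclic order of the beads.
\end{proposition}

\begin{proof}
Put $\xi(s)=(\cos s,\sin s)$ and $X=\{(s,t):\xi(s)\otimes\xi(t)\in K\}$. This set is invariant under the lattice $\Lambda$ generated by $(\pi,\pm\pi)$. The product of the vectors at $(s,t)$ and $(s',t')$ is $\sin(s'-s)\sin(t'-t)$. We use compass directions in the $(s,t)$-plane, and write $p\prec p'$ if $p'-p\in(0,\pi)^2$.

Let $g_f(s)$ be a continuous argument of $M_f\xi(s)$; it is defined up to $2\pi$. It increases by $\pi$ over an interval of length $\pi$ if $f$ is space-like, and decreases by $\pi$ otherwise. The half-space of $f$ is the union of the strips $g_f-\pi\le t\le g_f$. Upper vertices lie on their upper borders, and lower vertices on their lower borders. By Lemma~\ref{lem:face}, $\partial X$ consists of the lifts of the vertices and of the arcs over bases.

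\step{Step 1: components.}
By convexity, two points of $X$ whose $s$-coordinates agree modulo $\pi$ are joined, up to $\Lambda$, by a vertical segment in $X$. The same holds for $t$, with a horizontal segment. A component $Y$ of $X$ lies in one strip for each face. Hence, for suitable choices of the $g_f$ and a closed interval $I$,
\[
Y=\{s\in I,\ t^-(s)\le t\le t^+(s)\},\qquad t^+=\min_f g_f,\qquad t^-=\max_f g_f-\pi .
\]
We have $t^-=t^+$ at the ends of $I$. In the interior of $I$ we have $t^-<t^+$. Otherwise the conics of all faces through some vertex would be tangent there, and the planes of these faces would share a line.

Suppose that $Y$ has width or height at least $\pi$. Then it is invariant under a vector of $\Lambda$ with one coordinate equal to $\pi$. Since $Y$ lies in a strip for each face, all faces have the same type. After a reflection they are space-like, the vector is $(\pi,\pi)$, and $X=Y+\Lambda$. The graphs of $t^+$ and $t^-$ give two disjoint cycles $B^+$ and $B^-$. This is the case $d=0$.

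Otherwise all components have width and height less than $\pi$. Let $d$ be their number modulo $\Lambda$. Points in different classes are never orthogonal, so the sign of their product depends only on the classes. Suppose that $p,p',p''$ lie in three different classes and that $\langle p,p'\rangle$ differs in sign from the other two products. Then the triangle they span in $K$ contains an arc of $Q$ from $p$ to $p'$, which is absurd. So the sign is the same for all pairs of classes, and after a reflection it is positive. We can therefore choose components $Y_r$, $r\in\mathbb Z$, representing all classes, with $Y_{r+d}=Y_r+(\pi,\pi)$ and with $Y_r\prec Y_{r+1}$ if $d\ge2$. Let $D_r$ be the set of vertices in $Y_r$. For (R2) we use the lifts in $Y_1,\dots,Y_d$.

The function $t^+$ first increases and then decreases, and $t^-$ does the opposite. The leftmost, highest, rightmost and lowest points $\sW,\sN,\sE,\sS$ of $Y_r$ are vertices, since the arcs have no horizontal or vertical tangent. They cut $\partial Y_r$ into four monotone chains: $B^+$ in the northwest, $A^+$ in the northeast, $B^-$ in the southeast and $A^-$ in the southwest. Replacing each arc by its base turns the chains into paths of the graph.

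\step{Step 2: each face belongs to a region.}
Let $f$ be space-like. Passing from $p$ to $p'\succ p$ changes $t-g_f(s)$ by less than $\pi$, so all $Y_r$ lie in one strip of $f$. Hence the upper vertices of $f$ lie on chains $B^+$, and its lower vertices on chains $B^-$. If all are of one kind, we assign $f$ to the top or the bottom cap. Otherwise an upper and a lower vertex form a blue pair, so $f$ lies in one bead, and we assign it to the inner ladder. Since $Y_r$ has height less than $\pi$, each lower vertex of $f$ is southeast of each upper one. For $d=0$ we lift $f$ so that this holds, with differences less than $\pi$.

Let $f$ be time-like. Its upper vertices lie on chains $A^+$, and its lower vertices on chains $A^-$. If all are of one kind, they form blue pairs and lie in one bead, and we assign $f$ to the cap on that chain. Otherwise let $u\in Y_r$ be an upper vertex, and normalize $\phi=t-g_f(s)$ by $\phi(u)=0$. This function increases along $\prec$, gains $2\pi$ under $(\pi,\pi)$, and takes no value in $(0,\pi)$ on $X$. So $\phi\le0$ on $Y_r$ and on earlier components, $\phi\ge\pi$ on $Y_{r+1}$, and $\phi>\pi$ on later ones. Each lower vertex has a lift $u'$ with $\phi(u')=\pi$ in one of the chosen components. This component must be $Y_{r+1}$, and $u\prec u'$. We assign $f$ to the outer ladder between $A_r^+$ and $A_{r+1}^-$. In all cases (R1) and (R2) hold.

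Suppose that $Y_r$ is not a point. If $\sW=\sS$, the face of the first arc of $B^+$ would have a vertex southeast of $\sS$, which is impossible. Similarly $\sN\neq\sE$, so $D_r$ is a thick bead. If $d=1$ and $\sW=\sN$, the face of the first arc of $A^+$ would have a vertex southwest of $\sW$, which is also impossible. Similarly $\sE\ne\sS$ when $d=1$.

\step{Step 3: the faces tile the regions.}
Suppose that two different faces $f,f'$ of one region contain crossing chords or crossing rungs. The quadratic form $q(\xi)=[M_{f'}\xi,M_f\xi]$ is non-positive at upper vertices of $f$ and at lower vertices of $f'$. It is non-negative at lower vertices of $f$ and at upper vertices of $f'$. By (R2), the four ends of the crossing segments, in the order of the region, are in cyclic order on $\RRP^1$. In a cap they belong to $f,f',f,f'$, and in a ladder to $f,f',f',f$. In both cases $q$ alternates weakly in sign at four points. By \eqref{eq:alt} it vanishes identically, so $f=f'$, a contradiction.

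Thus the faces of a region do not overlap in its polygon. The sum of $|f|-2$ over these faces is at most the number of vertices of the region minus two, with equality only for a tiling. For the annulus the bound is the number of its vertices. For $d\geq1$ these bounds add up to $\sum_r2|D_r|-4=2n-4$, and for $d=0$ they also add up to $2n-4$. This equals $\sum_f(|f|-2)$ by Euler's formula, so every region is tiled.
\end{proof}

\subsection{Angle conditions}

\begin{lemma}\label{lem:sign}
Assume {\rm(R1)} and {\rm(R2)}, and let $e=ij$ be a non-free edge of $T$. Then $z_e>0$. The factor $b_{ik}a_{jk}\cdot b_{jl}a_{il}$ in \eqref{eq:det} is negative if $e$ is a chord or a chain edge, and positive if $e$ is a rung. In particular the angles of $P$ satisfy {\rm(W1)}.
\end{lemma}

\begin{proof}
The two triangles at $e$ have the same type, so $z_e>0$. Put $c=1$ if they are space-like, and $c=-1$ otherwise. Put $\epsilon=\sgn(b_{ik}a_{jk})$ and $\epsilon'=\sgn(b_{jl}a_{il})$. The signs of the $a$'s are given by the order, and those of the $b$'s by the order and the color.

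If $ijk$ lies in a cap, then $\epsilon=-c$ when $k$ is between $i$ and $j$, and $\epsilon=c$ otherwise. If it lies in a ladder and $ij$ is its base, then $\epsilon=-c$. The same rules give $\epsilon'$. For a chord, exactly one of $k,l$ is between $i$ and $j$. A chain edge has a cap triangle with sign $c$ and a ladder triangle with sign $-c$. In both cases $\epsilon\epsilon'=-1$.

Let $e$ be a rung, with $i$ on the first chain. If $k$ follows $i$ or $j$ on its chain, then $l$ precedes one of them, and $\epsilon=\epsilon'=-c$. In the opposite case $\epsilon=\epsilon'=c$. So $\epsilon\epsilon'=1$. Finally, the determinant \eqref{eq:det} is positive at each edge of $P$, which gives (W1).
\end{proof}

\begin{proposition}\label{prop:cut}
If $d\ge2$, the angles of $P$ satisfy {\rm(W3)}.
\end{proposition}

\begin{proof}
Let $U$ be as in (W3), and fix a vertex $l\notin U$. For $i\in U$ the pair $il$ is red, so we may choose $\xi_i,\eta_i$ with $a_{il}=b_{il}=1$. Let $ijk$ be an oriented triangle with $i,j\in U$ and $k\notin U$. Then $m_{ik},m_{jk}>0$. The pair $\{i,j\}$ does not separate $\{k,l\}$ in the first $\RRP^1$, so $a_{ik}a_{jk}>0$, and hence $b_{ik}a_{jk}>0$. By \eqref{eq:det} we get $m_{jk}\ge m_{ik}$, with equality only if $l$ is in the plane of $ijk$. By \eqref{eq:cut}, $\theta(\delta U)\geq0$.

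Such triangles exist, since $U$ spans an edge. If $\theta(\delta U)=0$, then some face contains $V\setminus U$ and two vertices of $U$. By symmetry some face contains $U$ and two vertices of $V\setminus U$. These faces share four vertices, so they coincide and contain $V$, which is absurd.
\end{proof}

\subsection{Splitting a bead}

\begin{lemma}\label{lem:split}
Let a graph carry a necklace with $d\le1$ and a weight satisfying {\rm(W1)} and {\rm(W2)}. Suppose that each face of the inner ladder has at most two vertices on each chain. Then the graph carries a necklace of two thick beads with an admissible weight.
\end{lemma}

\begin{proof}
Both $B^+$ and $B^-$ have an edge. So the inner ladder contains a \emph{cell}: a quadrilateral with one side on $B^+$ and one on $B^-$ that is a face or a union of two triangular faces. Declare the cell to be an outer ladder, whose two chains are the two rungs bounding the cell. This raises $d$ by one and makes the four sides of the cell free. Every other edge keeps its sign condition or becomes free. After at most two steps we have $d=2$.

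Now add a large number to the two sides of the last cell that join the beads, and subtract it from the other two sides. This preserves (W1) and (W2), and makes $\theta(\delta D_1)$ positive.
\end{proof}

If $d\ge2$ and all beads are thin, then all pairs are red and the inscription is strong. So this section, together with Proposition~\ref{prop:perturb}(a), proves necessity in Theorem~\ref{thm:hyp}.

\section{Properness}\label{sec:proper}

Let $\cN$ have $n\ge5$ vertices. Call an edge \emph{firm} if it is a chain edge, or a side of a cap with at least three vertices.

\begin{lemma}\label{lem:firm}
Let $\theta\in\cA(\cN)$. If the regions on the two sides of a firm edge $e$ have the same type, then $\theta_e\ne0$.
\end{lemma}

\begin{proof}
If $e$ is not free, this is (W1). Otherwise $e$ is a collapsed ladder. It is either the outer ladder between two thin beads, or the inner ladder of a thick bead whose chains $B^\pm$ are single vertices. Let $U$ consist of the two thin beads, or of the thick bead. The total weight inside $U$ is $-\theta(\delta U)/2\le0$. If $|U|=2$, it is negative by (W3) and equals $\theta_e$. If $|U|>2$, the other edges inside $U$ have positive weight. So $\theta_e<0$ in both cases.
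\end{proof}

\begin{proposition}\label{prop:closed}
The realized weights form a closed subset of $\cA(\cN)$.
\end{proposition}

\begin{proof}
Let $P^\nu$ realize $\theta^\nu$, with $\theta^\nu\to\theta\in\cA(\cN)$. We pass to subsequences freely. All $P^\nu$ then have the same oriented triangulation $T$, which contains $\Gamma_\theta$. Each $z_e$ has a finite non-zero limit. This limit is $1$ for $e\notin\Gamma_\theta$. It differs from $1$ for firm edges, and for the chords and middle rungs of $\Gamma_\theta$.

Since $n\ge5$, some cap has at least three vertices. Let $F$ be a face of $\Gamma_\theta$ in this cap, and let $f_0\subset F$ be a triangle of $T$. Using $\mathrm{SL}_2\times\mathrm{SL}_2$ and positive rescalings, we arrange that all $\xi_i,\eta_i$ are convergent unit vectors, and that those of the vertices of $f_0$ are constant. Let $K^\infty$ be the cone generated by the limits of the $v_i$. Call an edge \emph{short} if $a_e\to0$, and \emph{long} otherwise. Let $\Phi$ be the set of triangles that can be reached from $f_0$ by crossing long edges.

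\step{Step 1: $M_f$ converges for $f\in\Phi$.}
This holds for $f_0$. If $M_f$ is bounded, the $|\kappa_{f,i}|$ are bounded away from $0$ and $\infty$. Let $f'$ be adjacent to $f$ along a long edge $ij$. By \eqref{eq:kappa}, $\kappa_{f',i}$ and $\kappa_{f',j}$ are bounded. As $\xi_i,\xi_j$ stay independent, $M_{f'}$ is bounded. So every triangle of $\Phi$ has a non-singular limit plane supporting $K^\infty$. On its edges, $b_e\to0$ exactly when $a_e\to0$, and it has at most one short edge. The two limit planes at a long edge coincide exactly when $z_e\to1$.

\step{Step 2: $K^\infty$ contains no line.}
Consider the triangles of $F$ that can be reached from $f_0$ across long diagonals of $F$. They have the same limit plane, and their union converges to a convex polygon inscribed in a conic. Each side of this polygon is the limit of a long side of $F$. Such a side is firm or is a chord of $\Gamma_\theta$, so it lies in two different limit planes. A linear subspace contained in $K^\infty$ lies in all supporting planes, hence in the span of every side of the polygon. So it is zero.

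\step{Step 3: there is no short edge.}
Otherwise some triangle of $\Phi$ has a short edge. The long edges of the triangles of $\Phi$ are dual to a connected plane graph with vertex set $\Phi$. Choose a face of this graph that contains our short edge, and let $U$ be the set of vertices of $T$ in that face. Walking around the face we cross a cyclic sequence of long edges, each with a marked end in $U$. Consecutive marked ends are equal, or joined by a short edge of a triangle of $\Phi$. By Steps 1 and 2, all marked ends converge to the same vector $v$.

The other ends converge to vectors that are not orthogonal to $v$. So they are never marked, and they lie outside $U$. Thus the crossed edges are exactly the edges leaving $U$. At most one vertex of $f_0$ is in $U$, so $2\le|U|\le n-2$. Every term of \eqref{eq:cut} tends to $0$, and hence
\begin{equation}\label{eq:zero}
\theta(\delta U)=0 .
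\end{equation}
We show that this contradicts (W3).

First, both ends of some firm edge converge to $v$. Take a triangle $ijk$ of $\Phi$ with a short edge $ij$ inside $U$. If it lies in a ladder, then $i$ and $j$ are on the same nappe, since they have the same limit. So $ij$ is a chain edge. If it lies in a cap, consider the boundary path of the cap from $i$ to $j$ that avoids $k$. By the cyclic order, its vertices are squeezed between $i$ and $j$ in both factors. By Step 2 they converge to $v$, and any edge of this path will do.

Next, all edges leaving $U$ have the same color. Otherwise there are vertices $l,l'$ whose limits have products of opposite signs with $v$. Let $ij$ be the firm edge just found, with signs chosen so that $\xi_i-\xi_j\to0$ and $\eta_i-\eta_j\to0$. Let $ijk$ be the oriented triangle on it. Then $m_{il}/m_{jl}\to1$, and $b_{jl}a_{il}$ tends to the product of $v$ with the limit of $v_l$. The same holds for $l'$. The determinant \eqref{eq:det} is non-negative for both $l$ and $l'$. So $1$ lies between two numbers of the form $(1+o(1))\,m_{jk}/m_{ik}$, and therefore $m_{jk}/m_{ik}\to1$. The same argument applies to the other triangle on $ij$. Hence $z_{ij}\to1$, which is impossible for a firm edge.

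The red edges of $T$ connect all vertices, through the top and bottom caps and the outer ladders. So the edges leaving $U$ are red. The blue edges of $T$ connect each bead, so $U$ is a union of beads. If these beads were not consecutive, then at least four of the edges $\sN_r\sW_{r+1}$ would leave $U$. Two marked ends and two unmarked ends would then alternate along the top cap. One of the unmarked ends would be squeezed between the marked ones, and its edge would be short. So the beads of $U$ are consecutive, and \eqref{eq:zero} contradicts (W3).

\step{Step 4: the limit realizes $\theta$.}
Now $\Phi$ contains all triangles. So the limit has angles $\theta$, and it satisfies (R1), and (R2) on the edges of $T$. Each face of $\Gamma_\theta$ lies in a non-singular supporting plane of $K^\infty$. A face in a cap has its vertices in cyclic order on one nappe. For a quadrilateral in a ladder, the signs of the five $a_e$ leave two possibilities: (R2) holds for the second diagonal as well, or its two bases interlace weakly on the conic. The latter is excluded by Step 2. So every face is a strictly convex polygon satisfying (R2).

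Adjacent faces lie in different planes. We already know this, except at a collapsed top or bottom cap when $d=2$. There an end of the edge is upper in one face and lower in the other. Equal planes would give $M_f=-M_{f'}$, and $K^\infty$ would be flat. This is impossible, because the two faces at a firm edge are not coplanar.

Hence each edge of $\Gamma_\theta$ lies in an edge of $K^\infty$, and each face of $\Gamma_\theta$ fills a facet. The resulting map from the sphere to the boundary of the limit polyhedron preserves the orientation of every face. It has degree one, being a limit of maps of degree one. So every facet is covered exactly once, and the limit polyhedron has the faces of $\Gamma_\theta$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{Slopes are independent}

Let $Q$ be the hyperboloid or the cone, and suppose that no vertex is the apex of the cone. In suitable coordinates
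\[
v_i=\sigma_i\bigl(1,x_i,y_i,q(x_i,y_i)\bigr),\qquad\sigma_i=\pm1,
\]
where $q=xy$ for the hyperboloid and $q=x^2$ for the cone. With auxiliary variables $u_i$, define slopes in $\RRP^1$ by
\[
\hat m_{ij}=e^{u_i+u_j}\,\frac{y_j-y_i}{x_j-x_i}\qquad\text{or}\qquad \hat m_{ij}=u_i+u_j+\frac{y_j-y_i}{x_j-x_i},
\]
respectively. A pair is null when its slope is $0$ or $\infty$ in the first case, and $\infty$ in the second. On the hyperboloid, $z_e$ can be computed from $\hat m$ in place of $m$. Consider a quadrilateral with non-null sides of slopes $\hat m_1,\dots,\hat m_4$ in cyclic order. By \eqref{eq:det}, or by \eqref{eq:detcone} below, it is planar exactly when
\begin{equation}\label{eq:planar}
\hat m_1\hat m_3=\hat m_2\hat m_4,\qquad\text{respectively}\qquad\hat m_1+\hat m_3=\hat m_2+\hat m_4 .
\end{equation}

We use Alexandrov's theorem \cite[Chapter 10]{Ale05}: a convex Euclidean polyhedron, with its faces triangulated by diagonals, is an infinitesimally rigid bar framework. It has the following projective form (see \cite{Izm09}). Consider the families of linear forms $\phi_i$ with $\phi_i(v_i)=0$ for all vertices and $\phi_i(v_j)+\phi_j(v_i)=0$ for all edges of $T$. Then these families form a space of dimension $6$. Indeed, in an affine chart containing $P$, their gradients are exactly the infinitesimal flexes.

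\begin{lemma}\label{lem:submersion}
The map $(x,y,u)\mapsto(\hat m_e)_{e\in T}\in(\RRP^1)^{3n-6}$ is a submersion at $P$, where $u=0$. Null edges are allowed.
\end{lemma}

\begin{proof}
Put $a=x_j-x_i$ and $b=y_j-y_i$. A variation fixes $\hat m_{ij}$ to first order exactly when
\[
a\dot b-b\dot a+q(a,b)(\dot u_i+\dot u_j)=0 .
\]
The function $\dot x_i(y-y_i)-\dot y_i(x-x_i)+\dot u_i\,q(x-x_i,y-y_i)$ is a linear form in $(1,x,y,q(x,y))$. Let $\phi_i$ be $\sigma_i$ times this form. Then $\phi_i(v_i)=0$, and $\phi_i$ determines $(\dot x_i,\dot y_i,\dot u_i)$. The displayed equation reads $\phi_i(v_j)+\phi_j(v_i)=0$. So the kernel of the differential has dimension at most $6$ in a space of dimension $3n$.
\end{proof}

\subsection{Removing singular faces}

\begin{proposition}\label{prop:perturb}
In the following cases $P$ has arbitrarily small deformations that are combinatorially equivalent to $P$, inscribed to $Q$, and without singular faces.
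\begin{enumerate}
\item[(a)] The inscription is clean.
\item[(b)] The graph of $P$ has no belt.
\end{enumerate}
\end{proposition}

\begin{proof}
If the apex of the cone is a vertex, all faces at it are triangles, and we first move it slightly along the cone. By Lemma~\ref{lem:submersion} we may prescribe any slopes on $T$ close to the given ones. It suffices to make them all non-null while keeping \eqref{eq:planar} for every diagonal.

Leave the non-null slopes unchanged. The slope of a null diagonal appears in no equation, so we change it freely. This proves (a). The slopes of null edges appear only in the equations of quadrilaterals with two opposite null sides. Such an equation determines either of these two slopes from the other, and if one is nearly null then so is the other. Without belts, these quadrilaterals link the null edges into paths, and we solve the equations successively along each path.
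\end{proof}

Weak inscription persists under small deformations, so (b) proves Proposition~\ref{prop:belt}.

\subsection{Deforming the angles}

\begin{proposition}\label{prop:open}
The realized weights form an open subset of $\cA(\cN)$.
\end{proposition}

\begin{proof}
Let $P$ realize $\theta$, and let $\theta'\in\cA(\cN)$ be close to $\theta$. Then $\Gamma_{\theta'}$ contains $\Gamma_\theta$, and it lies in one of the finitely many triangulations $T$ of the faces of $P$.

The angles on $T$ depend linearly on the numbers $\log|m_e|$. If all angles vanish, then $|\mu_{f,i}|$ depends only on $i$, and $m_{ij}^2=|\mu_{f,i}\mu_{f,j}|$. So the kernel of this linear map has dimension at most $n$. The weights on $T$ satisfying (W2) form a space of dimension $2n-6$, because $T$ is connected and not bipartite. Hence the map is onto this space. By Lemma~\ref{lem:submersion}, some configuration close to $P$ has angles $\theta'$ on $T$.

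By Lemma~\ref{lem:sign} and \eqref{eq:det}, the new surface is flat along the diagonals with $\theta'=0$, and strictly convex along the other diagonals. So each face of $P$ is bent into a convex surface. The vertices off that face stay strictly on the inner side of it, by continuity. We obtain a convex polyhedron with the faces of $\Gamma_{\theta'}$. Conditions (R1) and (R2) are open, so they still hold.
\end{proof}

\section{Topology}\label{sec:top}

\subsection{A first polyhedron}

\begin{proposition}\label{prop:exist}
If $\cN$ has at least four vertices, some weight in $\cA(\cN)$ is realized.
\end{proposition}

\begin{proof}
Draw each thick bead as a convex polygon, or a segment, in the $(x,y)$-plane. Do this so that $\sW,\sN,\sE,\sS$ are its leftmost, highest, rightmost and lowest vertices, and so that all of $B^+$ is northwest of all of $B^-$. For instance, use a thin ellipse of slope $-1$, with $B^+$ and $B^-$ at its two tips. Shrink $D_r$ by a small factor $\varepsilon$, place it at $(r,r)$, and perturb all points into general position. Let $P$ be the convex hull of the points $(x,y,xy)$.

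Let $\lambda$ be a linear function with non-zero coefficients whose minimum on $D_r$ is attained only at $i$. The function
\[
(x-r)(y-r)+\sqrt\varepsilon\,\lambda(x-r,y-r)
\]
is affine in $(x,y,xy)$. For small $\varepsilon$, its minimum over all our points is attained only at $i$. So all the points are vertices of $P$. No pair is null, so no face is singular.

If $c$ is not within $O(\varepsilon)$ of $1,\dots,d$, then $(x-c)(y-c)$ is positive on $P$. So $P\cap Q$ lies over small squares around the points $(r,r)$. Different squares give red pairs, and the blue pairs connect each $D_r$. Hence the $D_r$ are the beads found in Proposition~\ref{prop:structure}. On the $r$-th square the displayed function is monotone in $x$ and in $y$, in the same sense as $\lambda$. So each vertex lies on the prescribed chain of $\partial Y_r$. Thus $P$ has the necklace $\cN$, and its angles are admissible by Lemma~\ref{lem:sign} and Proposition~\ref{prop:cut}.
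\end{proof}

\subsection{Admissible weights}

Let $\cA_N$ be the space $\cA(\cN)$ for a necklace of $N\ge5$ thin beads. Its elements are weights on an $N$-cycle, the \emph{equator}, and on non-crossing chords on both sides of it. They are negative on the equator, by (W3) for pairs of neighbors.

Their graphs are simple and $3$-connected. Otherwise there would be non-consecutive vertices $i,j$ such that no edge joins the two intervals $I,I'$ between them. If $w\ge0$ is the total weight of the chords $ij$, then
\[
\theta(\delta I)+\theta(\delta I')+2w=\theta(\delta i)+\theta(\delta j)=0,
\]
which contradicts (W3). So $\cA_N$ is the space of angles of \cite{DMS20}. By \cite[Theorem 1.7 of the arXiv version]{DMS20}, it is homeomorphic to the space of marked ideal polyhedra with $N$ vertices in half-pipe space. These correspond to pairs of an ideal $N$-gon and a non-zero infinitesimal deformation of it. Hence $\cA_N$ is connected for $N\ge5$.

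\begin{proposition}\label{prop:connected}
If $\cN$ has a thick bead, then $\cA(\cN)$ is connected.
\end{proposition}

\begin{proof}
\emph{Step 1: the ladders.}
A \emph{filling} of a ladder is a weight on its rungs that is non-positive on middle rungs and has non-crossing support. Its \emph{marginals} are its sums at the vertices. Suppose that we prescribe marginals that are non-positive at the interior vertices of both chains and have the same total on both chains. Then exactly one filling has these marginals, and it depends continuously on them. Indeed, subtracting a large constant from both end rungs reduces this to the monotone coupling of two measures on ordered sets.

We describe a weight by a filling of each ladder and by its \emph{cap data}, namely its values on chords and on non-free chain edges. If an edge is an end rung of two ladders, we divide its weight between them arbitrarily. It suffices to prove that the space of these descriptions is connected.

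Let $\tau_r$ be the total weight of the $r$-th outer ladder. Condition (W3), and (W2) at thin beads, involve only the cap data and $\tau$. Let $Z$ be the set of cap data and vectors $\tau$ satisfying these conditions and (W1). Given a point of $Z$, condition (W2) at a thick bead is a linear system for the marginals there, and this system is always solvable. To see this, choose the marginals of the two outer ladders at the corners so as to obtain the totals $\tau_{r-1}$ and $\tau_r$. All other marginals are then determined, and they are negative at interior vertices of chains. It remains to give the inner ladder equal totals on $B^+$ and $B^-$. This is achieved by moving marginal weight of the outer ladder between $\sW$ and $\sS$.

The matrix of the system does not depend on the point of $Z$. So the space of descriptions is an affine bundle over $Z$, and it suffices to prove that $Z$ is connected.

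\step{Step 2: the caps.}
The following moves do not change $\theta(\delta U)$ for any union $U$ of beads. Shrink to zero the weights of all chords inside a bead. Transfer the weight of each chord between consecutive beads to the corresponding $\tau_r$. Make the weights of the non-free chain edges equal to $1$. Finally, gradually transfer the ends of the remaining top chords to the corners $\sW_r$, and those of the bottom chords to the corners $\sS_r$. No crossing appears if we move the ends one at a time, in the order in which they leave the chain.

We arrive in a subset $Z_0$, whose points are weights on a $d$-cycle and on chords on both sides of it. Its vertices stand for the beads. If $d\le3$ there are no chords, and $Z_0$ is convex.

\step{Step 3: the case $d\geq4$.}
Let $N\ge5$ be $d$ plus the number of thick beads. Represent each thick bead by two consecutive vertices of an $N$-cycle. Contracting these pairs, and absorbing chords between consecutive beads into $\tau$, gives a continuous map $\cA_N\to Z_0$. We show that it is onto.

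Take a point of $Z_0$, and split its thick vertices one at a time. Let $D$ be such a vertex, with current neighbors $i$ and $j$ on the equator, and put $c=\theta(\delta D)>0$. Replace it by $k,k'$, in the order $i,k,k',j$. Attach its top chords to $k$ and its bottom chords to $k'$. Add a top chord $kj$ and a bottom chord $ik'$, and give $kk'$ the weight $-c/2$. Divide the weight of $iD$ between $ik$ and $ik'$, and that of $Dj$ between $kj$ and $k'j$, so that the sums at $k$ and $k'$ vanish.

These equations are solvable, and we may add any constant to $ik'$ and $kj$ while subtracting it from $ik$ and $k'j$. For a large constant the new chords have positive weight. So does the cut of every interval that separates $\{i,k\}$ from $\{k',j\}$. The cuts that do not separate $k$ from $k'$ are unchanged. After all splittings we have an element of $\cA_N$ that maps to the given point. Thus $Z_0$ is connected.
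\end{proof}

Theorem~\ref{thm:angle} follows from Propositions~\ref{prop:closed}, \ref{prop:open}, \ref{prop:exist} and~\ref{prop:connected}. A realization has no singular face, so it is clean. If there is a thick bead, it has both red and blue edges, so it is weak. This proves sufficiency in Theorem~\ref{thm:hyp} for $n\ge5$. For the tetrahedron, apply Proposition~\ref{prop:exist} to a necklace of three beads.

\section{The cone}\label{sec:cone}

By \cite[Theorems 1.1 and 1.2, and Section 8]{CS22}, conditions (ii) and (iii) of Theorem~\ref{thm:cone} are equivalent to the following one.
\begin{enumerate}
\item[\bf(S)] The vertices of $\Gamma$ are covered by two disjoint cycles. Either one cycle is a single vertex adjacent to all others, or some weight satisfying (W2) is negative on the edges that join the two cycles and positive on all other edges.
\end{enumerate}
We prove that (i) is equivalent to (S). In a clean inscription no vertex is the apex $o$. So we may write $v_i=\sigma_i(1,x_i,y_i,x_i^2)$ and $o=(0,0,1,0)$, with $\langle v_i,v_j\rangle=\sigma_i\sigma_j(x_i-x_j)^2$. Put $a_{ij}=x_j-x_i$ and $m_{ij}=(y_j-y_i)/a_{ij}$. Expanding along the $y$-column gives, up to a fixed sign,
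\begin{equation}\label{eq:detcone}
\det(v_i,v_j,v_k,v_l)=\sigma_i\sigma_j\sigma_k\sigma_l\,a_{ik}a_{jk}a_{il}a_{jl}\,(m_{ik}-m_{jk}+m_{jl}-m_{il}).
\end{equation}

\subsection{Necessity}

\begin{proposition}
If $P$ is cleanly and weakly inscribed to the cone, its graph satisfies {\rm(S)}.
\end{proposition}

\begin{proof}
Both signs $\sigma_i$ occur, and the blue edges are those that join opposite signs. A linear form separates the two sign classes, so each class induces a connected subgraph. Hence the blue edges form a single cycle of the dual graph.

A singular face is a quadrilateral whose diagonals are generators of the cone, crossing at $o$. Its signs are $+,+,-,-$ in cyclic order. Together with Lemma~\ref{lem:face}, this shows that each face on the dual cycle has at most two vertices of each sign.

The blue edges at a vertex $i$ are those that enter the half-space $\langle v_i,\cdot\rangle<0$, so they are consecutive around $i$. There is at least one. Otherwise $\langle v_i,\cdot\rangle$ would be positive on all neighbors of $i$, hence on all other vertices, and all signs would agree. So the two sides of the dual cycle are two disjoint cycles of the graph that cover its vertices. If one of them is a single vertex, it is adjacent to all others. Assume from now on that both have at least two vertices.

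Triangulate the faces. For an edge between the triangles $f=ijk$ and $f'=jil$, put $\theta_{ij}=m_{ik}-m_{jk}+m_{jl}-m_{il}$. These weights satisfy (W2) whatever the values of the $m_e$. They vanish on diagonals by \eqref{eq:detcone}. Put $\nu_f=\det(v_i,v_j,v_k,o)$, which is $\sigma_i\sigma_j\sigma_ka_{ij}a_{ik}a_{jk}$ up to a fixed sign. By \eqref{eq:detcone}, after a global change of sign,
\[
\sgn\theta_{ij}=\sigma_i\sigma_j\sgn(\nu_f\nu_{f'})
\]
on every edge of $P$ between non-singular faces. If $o$ is interior to $P$, this is (S).

If there is a singular face, then $o$ is interior to it, and all other $\nu_f$ have the same sign. Give its diagonal an arbitrary finite slope. This slope enters only the weights of the four sides, with alternating signs, and these sides are alternately red and blue. A large value of the appropriate sign gives (S).

Otherwise $o\notin P$, and the edges with $\nu_f\nu_{f'}<0$ project from $o$ onto the sides of a convex polygon. This polygon is inscribed in a conic and has vertices on both nappes. Suppose that it had only one vertex on some nappe. By Lemma~\ref{lem:face}, all vertices of that sign would project to it, and by cleanness there would be only one of them. So the polygon is a quadrilateral, and the exceptional edges form a $4$-cycle with alternating colors. Adding a large constant to its red edges, and subtracting it from its blue edges, gives (S).
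\end{proof}

\subsection{Sufficiency}

Assume (S). We first describe the graph.

Suppose that both cycles have at least two vertices. Then every vertex has a neighbor on the other cycle. So no chord of one cycle lies on the side containing the other cycle. Thus $\Gamma$ carries a necklace with $d=0$ that satisfies the hypotheses of Lemma~\ref{lem:split}. Let $C$ be the boundary of a cell.

Suppose that one cycle is a single vertex. Let $C$ bound a triangular face at this vertex. Give weight $1$ to the edges off $C$ that avoid this vertex. Then (W2) determines negative weights on the remaining edges off $C$, and it can be solved on the triangle $C$.

In both cases the outside of $C$ consists of a ladder between two paths $B^+,B^-$ and of caps on these paths. The ends of the paths are the vertices of $C$. We also have a weight $\theta$ satisfying (W2) that, off $C$, is negative between the two paths and positive elsewhere.

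The construction below is a variant of Tutte's equilibrium drawing followed by the Maxwell--Cremona lifting (see \cite{RG96}). The function $L$ is analogous to the length function of \cite{DMS20}.

\begin{proposition}
If $\Gamma$ satisfies {\rm(S)}, it is cleanly and weakly inscribable to the cone.
\end{proposition}

\begin{proof}
Consider real numbers $x_i$ that are positive and increasing along $B^+$, and negative and increasing along $B^-$. Fix them on $C$, and maximize
\[
L=\sum_{ij\in E}\theta_{ij}\log|x_i-x_j|
\]
over the other vertices. All terms are bounded above, and $L\to-\infty$ when two neighbors on a path collide. So the maximum is attained. There $\rho_i=\sum_j\theta_{ij}/(x_i-x_j)$ vanishes off $C$.

For any weight satisfying (W2) we have $\sum\rho_i=\sum x_i\rho_i=\sum x_i^2\rho_i=0$. If $C$ is a triangle, this forces $\rho=0$. If $C$ is a $4$-cycle, it confines $\rho$ to a line. The weight with alternating values $\pm1$ on $C$ satisfies (W2) and has $\rho\ne0$. After subtracting a multiple of it from $\theta$, we again have $\rho=0$.

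Put $\sigma_i=\sgn x_i$ and $p_i=\sigma_i(1,x_i,x_i^2)$. These vectors have positive middle coordinate, and in that affine chart they lie on the two branches of a hyperbola. The cycle $C$ bounds a convex polygon $\Pi$. By \eqref{eq:alt} all faces are drawn as convex polygons. By the Vandermonde formula, the faces on one side of $C$ are oriented consistently. So each side of $C$ tiles $\Pi$, and the two sides have opposite orientations.

The stress $\omega_{ij}=\sigma_i\sigma_j\theta_{ij}/(x_i-x_j)^2$ is positive off $C$. The linear forms vanishing on $p_i$ are spanned by those given by the polynomials $x-x_i$ and $(x-x_i)^2$. So $\rho_i=0$ and (W2) say that $\sum_j\omega_{ij}p_j\in\RR p_i$. Hence there are linear forms $h_f$, one for each face, with
\[
h_f-h_{f'}=\omega_{ij}\det(p_i,p_j,\cdot)
\]
whenever $f$ is to the left of $ij$ and $f'$ is to the right. They define two piecewise linear functions on $\Pi$ that agree on $\partial\Pi$. One is convex and the other is concave, and they are strictly creased along every edge off $C$. There is at least one such edge, so their graphs bound a convex polyhedron with $1$-skeleton $\Gamma$. Its vertices project to the $p_i$, so they lie on the cone. It has red and blue edges, and no null edge.
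\end{proof}

This completes the proof of Theorem~\ref{thm:cone}.

\section{Combinatorics}\label{sec:comb}

We first show that (S) implies the condition of Theorem~\ref{thm:hyp}. If both cycles have at least two vertices, this is Lemma~\ref{lem:split}. Otherwise take the single vertex as a thin bead, and the other cycle as a thick bead. Let the chains $B^\pm$ of this bead be single vertices, and let $A^+$ be its edge on the triangle $C$ of Section~\ref{sec:cone}. The free edges are then those of $C$, and (W3) is vacuous. So the weight constructed there is admissible.

\begin{proof}[Proof of Corollary~\ref{cor:steiner}]
Both conditions are sufficient, by Theorem~\ref{thm:hyp} and \cite{HRS92}. A clean weak inscription to any of the three quadrics gives the condition of Theorem~\ref{thm:hyp}, by Theorem~\ref{thm:cone} and the preceding paragraph. A clean strong inscription meets the quadric only at the vertices. By \cite{DMS20} and \cite{HRS92} it gives the other condition.
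\end{proof}

The next example proves the last assertion of Theorem~\ref{thm:hyp}.

\begin{example}
Take the octahedron with opposite pairs $16$, $24$ and $35$. Stack a new vertex on each face except $125$ and $134$. Let $\Gamma$ be the resulting triangulation with $12$ vertices.

The octahedron carries a necklace of two beads. The first has $B^+=12$, $A^+=23$, $B^-=3$ and $A^-=143$. The second has $B^+=5$, $B^-=6$ and $A^\pm=56$. The following weight is admissible; the first six edges are the non-free ones.
\[
\begin{array}{c|cccccc|cccccc}
e&12&14&34&26&45&46&13&23&56&15&25&36\\\hline
\theta_e&1&1&1&-1&-1&-1&-3&-1&-1&1&1&3
\end{array}
\]
The six stacked faces are exactly the ladder triangles. For such a triangle with base $ij$ and third vertex $k$, insert the new vertex $l$ into the chain between $i$ and $j$. Add $\varepsilon$ to $li,lj,ik,jk$ and $-2\varepsilon$ to $lk,ij$. For small $\varepsilon>0$ the weight stays admissible. So $\Gamma$ is weakly inscribable to the hyperboloid.

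The six new vertices are independent and make up half of the graph. So a weight with sum $2\pi$ at every vertex has total zero on the edges of the octahedron. This is Steinitz's obstruction, and $\Gamma$ is not strongly inscribable to the sphere.

Suppose that $\Gamma$ satisfies (S). No vertex is adjacent to all others, so both cycles alternate between old and new vertices, and each new vertex has a neighbor on the other cycle. Hence each stacked face has vertices on both cycles. An old vertex has at most four new neighbors, so neither cycle has only one old vertex. Consecutive old vertices on a cycle are adjacent. So the cycles divide the octahedron into two disjoint faces, or into an edge and two faces sharing an edge. These two faces are not stacked. But $125$ and $134$ share exactly one vertex, so (S) fails.

As $\Gamma$ has no belt, Proposition~\ref{prop:perturb}(b), Theorem~\ref{thm:cone} and \cite{DMS20} show that it is not inscribable to the cone either. The hyperboloid is the only quadric to which it can be inscribed.
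\end{example}

\begin{example}\label{ex:cube}
Cleanness cannot be dropped for all graphs. Add one face diagonal to the cube. This graph is inscribable to a cylinder: put four parallel edges on four generators, with coplanar lower ends and non-coplanar upper ends. It has no clean inscription. Indeed, the relations \eqref{eq:planar} for five faces of a cube imply the relation for the sixth, so the face with the diagonal would be planar. On the sphere the same conclusion is Miquel's six circle theorem.
\end{example}

\end{document}
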